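\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{identity}{Identity}
{\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\Je}{J_{\mathrm{even}}}
\newcommand{\Jo}{J_{\mathrm{odd}}}
\newcommand{\he}{\tfrac{\eta}{2}}

\begin{document}

\begin{center}
\textbf{\Large The periodic XYZ spin chain:}

\medskip
\textbf{\Large overlaps of two-site product states}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

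\begin{abstract}
We compute the normalized overlaps between the eigenstates of the periodic XYZ spin-1/2 chain of even length and an arbitrary two-site product state, such as the N\'eel or the dimer state. Formulas of this kind were known for rational and trigonometric chains. We show that a two-site product state satisfies Baxter's equation in each of its three parameters, so that it plays the part of a separate state. Its spectral weights are ratios of two generalized Vandermonde determinants, built from the symmetric solutions of a wronskian equation. At generic anisotropy the result covers every eigenvalue of the homogeneous transfer matrix, including singular Bethe solutions and, in the form of a residue, degenerate eigenvalues. For regular Bethe roots it becomes a ratio of two Gaudin determinants, multiplied by one-particle factors and by one explicit factor which is not of product form. No completeness assumption on the Bethe ansatz is made.
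\end{abstract}

\section{Introduction}

The overlaps between a simple product state and the eigenstates of an integrable spin chain govern the time evolution after a quantum quench, and are the input of the quench action method \cite{CauE13}. They also give boundary free energies \cite{KozP12}, partition functions on a cylinder \cite{BajJJNZ20} and one-point functions in gauge theories with a defect \cite{LeeKZ15}.

For the XXZ chain, Tsuchiya's determinant \cite{Tsu98} led to a first representation of the N\'eel overlaps \cite{KozP12,Poz14}. Brockmann, De Nardis, Wouters and Caux \cite{BroDWC14} reduced it on shell to a product of one-particle factors times a ratio of two Gaudin determinants. All two-site product states were then related to solutions of the reflection equation \cite{PirPV17}, and Pozsgay conjectured their overlaps \cite{Poz18}. Methods of proof were developed within the coordinate Bethe ansatz \cite{JiaP20} and the algebraic Bethe ansatz \cite{GomP21}. For rational chains the theory now extends to higher rank and to matrix product states \cite{Gom24}.

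Much less is known for the XYZ chain \cite{Bax72}. The magnetization is not conserved, and the Bethe vectors are Fourier sums over a gauge parameter \cite{TakF79}, so that the above proofs do not carry over. Qian and Zhang \cite{QiaZ26} recently showed that the two-site states of this chain are integrable and obtained the selection rule for the Bethe roots, but their overlap formulas are confined to the $U(1)$-symmetric cases. We are not aware of any formula, proved or conjectured, for general eigenstates of the elliptic chain.

Our approach has points in common with the work of Kitanine, Maillet, Niccoli and Terras on the open XXX chain \cite{KitMNT17}. They consider separate states, whose wave functions factorize into values of one function. The scalar products of such states are first obtained in the inhomogeneous chain, as generalized Vandermonde determinants. A change of interpolation nodes then turns them into determinants labelled by the Bethe roots, for which the homogeneous limit is harmless. Separation of variables has since been applied to overlaps in rational chains \cite{GomP21,EkhGR23}.

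\medskip
Here we treat the periodic XYZ chain, without constructing a separated basis. A two-site state depends on three parameters $\alpha_1,\alpha_2,\alpha_3$, and these behave as separate variables: the overlap with an eigenstate is proportional to $Q(\alpha_1)Q(\alpha_2)Q(\alpha_3)$. We determine the coefficient as a ratio of generalized Vandermonde determinants. This gives the weight of every eigenvalue of the transfer matrix, as soon as the anisotropy is not a torsion point of order at most the length of the chain (Theorem~\ref{th-overlap}). Moving the nodes to the Bethe roots gives the Gaudin form (Theorem~\ref{th-Gaudin}), which persists at torsion points under a non-degeneracy condition. All our results concern finite chains.

Several ingredients are borrowed. The triangularization in Section~\ref{sec-TQ} follows Baxter \cite{Bax72}, and the use of recursion relations goes back to Korepin \cite{Kor82}. The passage to an open chain is as in \cite{KozP12,PirPV17}, where we use an inversion relation of \cite{CaoYSW13,FalN14}. The wronskian form of the Bethe equations \cite{ProS99} was studied as a finite map in \cite{MukTV09}, and an XYZ version of it appears in \cite{JiaLMT26}. The reading of the Gaudin ratio as a superdeterminant is found in \cite{KriMZ21}.

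Section~\ref{sec-model} introduces the chain and the product states. In Section~\ref{sec-func} we derive the functional equations which characterize their scalar products, and we describe the symmetric solutions of the wronskian equation. Section~\ref{sec-ov} contains the determinant identities and the overlap formulas. Two computations are given in the appendices.

\section{The periodic XYZ spin chain}
\label{sec-model}

The periodic XYZ chain with $N=2n$ sites is defined by
\begin{equation}\label{H}
H=\sum_{j=1}^{N}\Big[\frac{\theta_4(\eta)}{\theta_4(0)}\,\sigma_j^x\sigma_{j+1}^x
+\frac{\theta_3(\eta)}{\theta_3(0)}\,\sigma_j^y\sigma_{j+1}^y
+\frac{\theta_2(\eta)}{\theta_2(0)}\,\sigma_j^z\sigma_{j+1}^z\Big].
\end{equation}
The $\theta_a$ are the Jacobi theta functions of \cite{WhiW27}, with lattice $\Lambda=\pi\mathbb{Z}+\pi\tau\mathbb{Z}$. Their zeros modulo $\Lambda$ are $(\omega_1,\ldots,\omega_4)=(0,\frac{\pi}{2},\frac{\pi+\pi\tau}{2},\frac{\pi\tau}{2})$. Except in Theorem~\ref{th-Gaudin} we assume that
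\begin{equation}\label{cond-eta}
k\eta\notin\Lambda,\qquad 1\le k\le N .
\end{equation}
We write $\theta=\theta_1$, $\vartheta=\theta'(0)$, $\zeta=\theta'/\theta$ and
\begin{equation}
\Theta(u)=\prod_{a=1}^4\theta_a(u)=\frac{\vartheta}{2}\,\theta(2u),\qquad
\hat\theta_a=\frac{\Theta}{\theta_a},\qquad \theta_S=\prod_{a\in S}\theta_a
\end{equation}
for $S\subset\{1,2,3,4\}$. For any function $F$ we use the abbreviations
\begin{gather*}
F(x\pm y)=F(x+y)F(x-y),\qquad F(\ba)=F(\alpha_1)F(\alpha_2)F(\alpha_3),\\
F^+(u)=F(u+\he),\qquad F^-(u)=F(u-\he).
\end{gather*}
``Elliptic'' refers to the lattice $\Lambda$, and ``generic'' means outside a nowhere dense analytic subset.

Let $E_k$ be the space of even entire functions with the quasi-periodicity of $\theta^{2k}$. It has dimension $k+1$, and its elements are the products $\kappa\,\ell_{z_1}\cdots\ell_{z_k}$, where $\kappa\in\mathbb{C}$ and
\begin{equation}
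\ell_z(u)=\theta(u\pm z).
\end{equation}
The ratio $\theta(\omega_a+v\pm z)/\theta_a(v\pm z)$ does not depend on $z$. Hence
\begin{equation}\label{Delta}
\Delta_a^v(\kappa\,\ell_{z_1}\cdots\ell_{z_k})=\kappa\prod_{j=1}^k\theta_a(v\pm z_j)
\end{equation}
defines a linear form on $E_k$, which is a non-zero multiple of the evaluation at $\omega_a+v$.

We set $\nu_b=\omega_b+\he$, $\varsigma_3=-1$, $\varsigma_b=1$ for $b\neq3$, and
\begin{equation}\label{gamma}
\gamma_b=\varsigma_b\,\frac{\vartheta^2\,\theta(2\eta)}{2\,\theta(\eta)},\qquad
\Gamma(v)=\frac{\vartheta^4}{4}\,\frac{\theta(2\eta\pm2v)}{\theta(\eta\pm2v)},
\qquad\text{so that}\quad \Gamma(\omega_b)=\gamma_b^2 .
\end{equation}
With $C_1=-C_2=1$ and $C_4=-C_3=e^{-i\eta-i\pi\tau/2}$, the table of half-period shifts gives
\begin{gather}
\ell_{\nu_b}=C_b\,\theta_b^+\theta_b^-,\qquad
\hat\theta_b(\he\pm\nu_b)=C_b^3\,\gamma_b,\qquad
\Theta(-\nu_b)=(-1)^b\,C_b^2\,\Theta(\he),\label{half1}\\
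\Res_{u=\omega_b-\eta/2}\ \frac{\ell_z}{\theta_b^+\theta_b^-}
=-\varsigma_b\,\frac{\theta_b(\he\pm z)}{\vartheta\,\theta(\eta)} .\label{half2}
\end{gather}

Let $(\sigma^1,\ldots,\sigma^4)=(\mathrm{Id},\sigma^z,\sigma^y,\sigma^x)$. Baxter's solution of the Yang-Baxter equation is $R(u)=L(u+\he)$, where
\begin{equation}
L(u)=\frac{\theta(\eta)}{2}\sum_{a=1}^4\frac{\theta_a(u)}{\theta_a(\eta/2)}\,\sigma^a\otimes\sigma^a .
\end{equation}
If $\mathcal{P}$ is the permutation and $\varkappa_b(u)=\theta(u+2\omega_b)/\theta(u)$, then
\begin{equation}\label{R-prop}
\begin{gathered}
R(0)=\theta(\eta)\mathcal{P},\qquad R(u)R(-u)=\theta(\eta\pm u),\\
L_{12}(u+2\omega_b)=\varkappa_b(u)\,\sigma^b_2\,L_{12}(u)\,\sigma_2^b .
\end{gathered}
\end{equation}
We shall use the real orthonormal basis
\begin{equation}
\ket{1}=\frac{\uparrow\downarrow-\downarrow\uparrow}{\sqrt2},\quad
\ket{2}=\frac{\uparrow\downarrow+\downarrow\uparrow}{\sqrt2},\quad
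\ket{3}=\frac{\uparrow\uparrow+\downarrow\downarrow}{\sqrt2},\quad
\ket{4}=\frac{\uparrow\uparrow-\downarrow\downarrow}{\sqrt2}
\end{equation}
of $\mathbb{C}^2\otimes\mathbb{C}^2$. In terms of $\check R=\mathcal{P}R$, Jacobi's five-term identities read
\begin{align}
\check R(2z)\ket{a}&=\theta(\eta+2z)\,\frac{\theta_a(\he-z)}{\theta_a(\he+z)}\,\ket{a},\label{R-eigen}\\
\tr_0\big[\sigma_0^a\,\check R_{01}(2z)\big]&=\theta(2z)\,\frac{\theta_a(z+\eta)}{\theta_a(z)}\,\sigma_1^a .\label{R-trace}
\end{align}

We introduce inhomogeneities in opposite pairs. The commuting transfer matrices are
\begin{equation}
\begin{gathered}
T(u)=\tr_0\big[\mathbb{L}_n(u;\xi_n)\cdots\mathbb{L}_1(u;\xi_1)\big],\\
\mathbb{L}_j(u;\xi)=L_{0,2j}(u+\xi)\,L_{0,2j-1}(u-\xi),
\end{gathered}
\end{equation}
and we set $\varphi=\ell_{\xi_1}\cdots\ell_{\xi_n}\in E_n$. For the homogeneous chain, $\xi_j=0$, one has $\varphi=\theta^N$ and $H=\frac{2\theta(\eta)}{\vartheta}\,T(\he)^{-1}T'(\he)+\mathrm{const}$.

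For $\ba,\bb\in\mathbb{C}^3$ we define the two-site states
\begin{equation}\label{psi}
\ket{\psi_\ba(\xi)}=\sum_{a=1}^4\theta_a(\ba)\,\hat\theta_a(\he-\xi)\ket{a},\qquad
\bra{\psi_\bb(\xi)}=\sum_{a=1}^4\theta_a(\bb)\,\hat\theta_a(\he+\xi)\bra{a},
\end{equation}
and the product states $\ket{\Psi_\ba}=\bigotimes_j\ket{\psi_\ba(\xi_j)}$ and $\bra{\Psi_\bb}=\bigotimes_j\bra{\psi_\bb(\xi_j)}$.

\begin{rem}\label{rem-all}
Every non-zero vector of $\mathbb{C}^2\otimes\mathbb{C}^2$ is proportional to some $\ket{\psi_\ba(0)}$. Indeed, each $\alpha_k$ is a zero of at most one $\theta_a$, so that $\ba\mapsto[\theta_1(\ba):\cdots:\theta_4(\ba)]$ is a holomorphic map from $(\mathbb{C}/2\Lambda)^3$ to $\mathbb{P}^3$. It is defined by sections of an ample line bundle, hence it is finite and onto. The dimer $\ket{1}$ corresponds to $\ba=(\omega_2,\omega_3,\omega_4)$, and the N\'eel state $\downarrow\uparrow$ to $\ba=(\he,\omega_3,\omega_4)$.
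\end{rem}

\section{Product states and functional equations}
\label{sec-func}

\subsection{A $T$-$Q$ equation for the product states}
\label{sec-TQ}

We have $\ket{\psi_\ba(\xi)}=\mathcal{K}_\ba(\he-\xi)_1\ket{1}$, where
\begin{equation}
\mathcal{K}_\ba(x)=\theta_1(\ba)\hat\theta_1(x)+\theta_2(\ba)\hat\theta_2(x)\,\sigma^z
-i\theta_3(\ba)\hat\theta_3(x)\,\sigma^y-\theta_4(\ba)\hat\theta_4(x)\,\sigma^x
\end{equation}
is the general elliptic boundary matrix \cite{InaK94,HouSFY95}, parametrized essentially as in \cite{CaoYSW13}. Its determinant belongs to $E_3$. It vanishes at $x=\alpha_k$ by the identity $\sum_a(-1)^a\theta_a(u)^2\theta_a(v)^2=0$. Evaluating it at $x=0$, we get
\begin{equation}\label{detK}
\mathcal{K}_\ba(x)\,\mathcal{K}_\ba(-x)=\det\mathcal{K}_\ba(x)=\vartheta^2\,\ell_x(\ba).
\end{equation}

A bar will denote the map $Y\mapsto\sigma^yY^t\sigma^y$ in the auxiliary space. It reverses products, preserves traces, and sends $L(u)$ to $-L(-u)$. Since $\sigma_2^a\ket{1}=-\sigma_1^a\ket{1}$ for $a\ne1$, any $2\times2$ matrix $Y$ satisfies, on one pair of sites,
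\begin{equation}\label{fold}
\overline{\mathbb{L}}(u;\xi)\,Y_1\ket{1}=-R_{01}(z-u)\,Y_1\,R_{01}(z+u)\ket{1},\qquad z=\xi-\he .
\end{equation}
Take $z=\omega_b$ and $Y=\sigma^b$. By \eqref{R-prop}, the right hand side is $\sigma_1^b\ket{1}$ multiplied by $\varkappa_b(u+\he-\omega_b)\,\theta(u-\omega_b\pm\eta)$. Comparing with $\ell_{\nu_b}(u)=\varkappa_b(u+\he-\omega_b)\,\theta(u-\omega_b\pm\he)$, we obtain
\begin{equation}\label{decouple}
\mathbb{L}(u;\nu_b)\ket{b}=C_b\,\theta_b(u\pm\eta)\ket{b}.
\end{equation}

\begin{proposition}\label{prop-TQ}
Let $\ba^{\uparrow}$ and $\ba^{\downarrow}$ be obtained from $\ba$ by replacing $\alpha_1$ with $\alpha_1+\eta$ and $\alpha_1-\eta$. Then
\begin{equation}\label{TQ-state}
T(\alpha_1)\ket{\Psi_\ba}=\varphi^+(\alpha_1)\ket{\Psi_{\ba^\downarrow}}+\varphi^-(\alpha_1)\ket{\Psi_{\ba^\uparrow}} .
\end{equation}
\end{proposition}

\begin{proof}
Let first $n=1$. Then $T(u)$ is a linear combination of the $\theta_b(u\pm\xi)\,\sigma^b\otimes\sigma^b$. It is diagonal in the basis $\ket{a}$, with eigenvalues $t_a(u)$ which are even in $u$, and \eqref{TQ-state} amounts to
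\[
t_a(u)\,\theta_a(u)=\ell_\xi^+(u)\,\theta_a(u-\eta)+\ell_\xi^-(u)\,\theta_a(u+\eta).
\]
Both sides belong to $E_1$ as functions of $\xi$, so two values of $\xi$ suffice. At $\xi=u-\he$ we have $T(u)=\theta(\eta)R_{12}(2u-\eta)$, and the equality follows from \eqref{R-eigen}. The value $\xi=u+\he$ is obtained by changing $u$ into $-u$.

Now let $\ba$ be generic, and let $v\neq0$ be a vector of the auxiliary space with $\mathcal{K}_\ba(\alpha_1)v=0$, which exists by \eqref{detK}. We claim that, with $\xi=z+\he$,
\begin{equation}\label{triang}
-R_{01}(z-\alpha_1)\,\mathcal{K}_\ba(-z)_1\,R_{01}(z+\alpha_1)\,v_0
=\ell_\xi^-(\alpha_1)\;v_0\,\mathcal{K}_{\ba^\uparrow}(-z)_1 .
\end{equation}
Under $z\to z+2\omega_b$, both sides are conjugated by $\sigma_1^b$ and multiplied by $\varkappa_b(\xi)^2\varkappa_b(z)^3$. Their components along the $\sigma_1^a$ are therefore theta functions of order five, with multipliers independent of $\alpha_1$. The two sides agree at the four points $z=\omega_b$, by \eqref{decouple} and \eqref{half1}. At $z=-\alpha_1$ both vanish, since $\mathcal{K}_\ba(\alpha_1)_1\mathcal{P}=\mathcal{P}\,\mathcal{K}_\ba(\alpha_1)_0$. The sum of the zeros of a non-zero theta function is fixed modulo $\Lambda$ by its multipliers. As $\alpha_1$ is generic, \eqref{triang} follows.

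The vector $v$ does not depend on $\xi$. By \eqref{fold} and \eqref{triang}, the auxiliary matrices $\overline{\mathbb{L}}_j(\alpha_1;\xi_j)\ket{\psi_\ba(\xi_j)}$ are thus triangular in a common basis, with first diagonal entry $\ell^-_{\xi_j}(\alpha_1)\ket{\psi_{\ba^\uparrow}(\xi_j)}$. By the case $n=1$, the second diagonal entry is $\ell^+_{\xi_j}(\alpha_1)\ket{\psi_{\ba^\downarrow}(\xi_j)}$. The trace of their product gives \eqref{TQ-state}, which extends to all $\ba$ by continuity.
\end{proof}

\subsection{Characterization of the scalar products by recursion relations}

The overlaps are encoded in the scalar products
\begin{equation}\label{Z}
Z_{m,n}=\bra{\Psi_\bb}\,T(u_1)\cdots T(u_m)\,\ket{\Psi_\ba},
\end{equation}
which are partition functions of the eight-vertex model on a cylinder. For a non-zero function $g=\kappa\,\theta_S\,\ell_{\lambda_1}\cdots\ell_{\lambda_r}$ we define
\begin{equation}\label{gamma-g}
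\gamma(g)=\prod_{b\in S}\gamma_b\prod_{j=1}^r\Gamma(\lambda_j),\qquad
\mathcal{F}_m[g]=\gamma(g)\,g(\ba)\,g(\bb)\prod_{i=1}^m g(u_i\pm\eta).
\end{equation}

\begin{proposition}\label{prop-rec}
The functions $Z_{m,n}$ have the following properties.
\begin{enumerate}
\item[(a)] $Z_{m,0}=2^m$. The function $Z_{m,n}$ is entire, symmetric in the $u_i$ and symmetric in the $\xi_j$. It has the quasi-periodicity of $\theta^{2n}$ in each $u_i$, belongs to $E_{m+3}$ in each $\xi_j$, and is a homogeneous polynomial of degree $n$ in the $\theta_a(\alpha_1)$.
\item[(b)] If $\xi_n=\nu_b$, then $Z_{m,n}=C_b^{m+3}\,\mathcal{F}_m[\theta_b]\;Z_{m,n-1}$.
\item[(c)] If $\xi_{n-1}=u_1-\he$ and $\xi_n=u_1+\he$, then $Z_{m,n}=\mathcal{F}_m[\ell_{u_1}]\;Z_{m,n-2}$.
\item[(d)] If $u_m=\alpha_1$, then $Z_{m,n}=\varphi^+(\alpha_1)\,Z_{m-1,n}(\ba^\downarrow)+\varphi^-(\alpha_1)\,Z_{m-1,n}(\ba^\uparrow)$.
\end{enumerate}
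These properties determine them uniquely.
\end{proposition}

\begin{proof}
Property (d) is Proposition~\ref{prop-TQ}. Property (b) follows from \eqref{decouple} and \eqref{half1}, because $\ket{\psi_\ba(\nu_b)}=\theta_b(\ba)\hat\theta_b(-\omega_b)\ket{b}$. Property (c) and the statements of (a) about the $\xi_j$ are proved in Appendix~\ref{app-open}. The rest of (a) is clear.

Let $D_{m,n}$ be the difference of two families with these properties. We show by induction on $m+n$ that $D_{m,n}=0$. We may suppose that $n\ge1$ and that the $u_i$ are generic.

Let $n\le m$. As a function of $\alpha_1$, $D_{m,n}$ is a theta function of order $4n$ for the lattice $2\Lambda$, with multipliers independent of the $u_i$. By (a), (d) and the induction hypothesis, it vanishes at the $4m$ points $u_i+2\omega_b$. If $m>n$ these zeros are too many, and if $m=n$ their sum is generic. Hence $D_{m,n}=0$.

Let $n>m$. Denote by $\mathrm{ev}_\xi$ the evaluation at $\xi$, a linear form on $E_{m+3}$. By (a), the rule $\mathrm{ev}_{\xi_1}\cdots\mathrm{ev}_{\xi_n}\mapsto D_{m,n}$ defines a linear form on the homogeneous polynomials of degree $n$ on $E_{m+3}$. By (b), (c) and the induction hypothesis, it vanishes on the degree $n$ part of the ideal generated by
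\[
\mathrm{ev}_{\nu_b}\quad(1\le b\le4),\qquad \mathrm{ev}_{u_i+\eta/2}\;\mathrm{ev}_{u_i-\eta/2}\quad(1\le i\le m).
\]
Since $2\eta\notin\Lambda$, all the points involved are distinct up to sign modulo $\Lambda$. A non-zero element of $E_{m+3}$ vanishes on at most $m+3$ such classes. These $m+4$ forms in $m+4$ variables thus have no common zero other than the origin, and form a regular sequence. The quotient ring has Hilbert series $(1+s)^m$, so it is zero in degree $n>m$. Hence $D_{m,n}=0$.
\end{proof}

\subsection{Symmetric solutions of the wronskian equation}
\label{sec-W}

Let $V_S^n=\theta_SE_r$ if $n-|S|=2r\ge0$, and $V_S^n=0$ otherwise. A \emph{symmetric pair} of order $n$ is a pair $(Q,P)$ of entire functions such that $0\ne Q\in V_S^n$ for some $S$, and such that
\begin{equation}
f=P/Q\quad\text{is odd and has an elliptic derivative.}
\end{equation}
We identify $(Q,P)$ with $(sQ,P/s)$ for $s\neq0$, and denote by $X^n$ the set of the classes. In particular, $X^0$ is the line of the pairs $(1,cu/\eta)$, $c\in\mathbb{C}$.

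Let $n\ge1$, and let $S^c$ be the complement of $S$. The spaces $V_S^n$ and $V_{S^c}^n$ have dimensions $r+1$ and $n-r-1$, which add up to $n$. Division by $Q$ therefore identifies them with the even and the odd elliptic functions whose poles are bounded by the zeros of $Q$. The increments of $f$ along $\pi$ and $\pi\tau$ are constants, and those of $Q'/Q$ and of $u$ are $(0,-2in)$ and $(\pi,\pi\tau)$. Hence the admissible functions $P$ are exactly
\begin{equation}\label{P-form}
P=P_0+c_1\,Q'+c_2\,uQ,\qquad P_0\in V_{S^c}^n,\quad c_1,c_2\in\mathbb{C},
\end{equation}
and this decomposition is unique. So $X^n$ is a disjoint union of vector bundles over the projective spaces $\mathbb{P}(V_S^n)$, each of total dimension $n+1$.

For any two functions we set $W(F,G)=F^-G^+-F^+G^-$. With $y=(Q,P)\in X^n$ we associate
\begin{equation}\label{W-t}
W(y)=W(Q,P),\qquad t_y(u)=Q(u-\eta)P(u+\eta)-Q(u+\eta)P(u-\eta).
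\end{equation}
The functions
\begin{equation}\label{h-B}
h=f^+-f^-,\qquad B(u)=\tfrac12\big(h^++h^-\big)(u)=\tfrac12\big(f(u+\eta)-f(u-\eta)\big)
\end{equation}
are even and elliptic. Hence $W(y)=Q^+Q^-h$ and $t_y=2Q(u\pm\eta)B$ belong to $E_n$. If $W(y)=\varphi$, then \eqref{W-t} implies that $F=Q$ and $F=P$ both satisfy Baxter's equation
\begin{equation}\label{TQ}
t_y(u)\,F(u)=\varphi^+(u)\,F(u-\eta)+\varphi^-(u)\,F(u+\eta).
\end{equation}

\begin{proposition}\label{prop-W}
The map $W:X^n\to E_n$ is proper, and its fibres over $E_n\setminus\{0\}$ are finite. For generic $\varphi$, the functions $t_y$, $y\in W^{-1}(\varphi)$, are pairwise distinct.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial. By \eqref{cond-eta}, an $\eta$-periodic meromorphic function whose poles lie in at most $2n$ classes modulo $\Lambda$ is entire. If its derivative is moreover $2\Lambda$-periodic, it is affine, hence constant.

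If $W(y)=0$, this applies to the odd function $f$, so that $P=0$. Thus $W$ is linear and injective on the fibres of a vector bundle with compact base, and it is proper. The holomorphic functions $y\mapsto Q(u)P(v)$ separate the points with $P\neq0$. The compact analytic set $W^{-1}(\varphi)$ is therefore finite for $\varphi\neq0$.

Let $(Q,P)$ and $(\tilde Q,\tilde P)$ have the same $\varphi$ and the same $t_y$. By \eqref{TQ}, $W(Q,\tilde Q)/\varphi$ is $\eta$-periodic, so it is a constant $\kappa$. Then $\tilde Q/Q-\kappa f$ is $\eta$-periodic, so it is constant as well. If $\kappa\ne0$, then $f$ is $2\Lambda$-periodic and $c_1=c_2=0$ in \eqref{P-form}. This does not happen over a generic $\varphi$. If $\kappa=0$ we can normalize $\tilde Q=Q$, and the injectivity on the fibres gives $\tilde P=P$.
\end{proof}

In particular, all the points lying over a generic $\varphi$ are generic in $X^n$.

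We shall use the following facts on local residues \cite[Chapter~5]{GriH78}. Let $W(y)=\varphi\ne0$, and let $J$ be the Jacobian of $W$ in a chart around $y$. Let $F$ be a meromorphic function such that $FJ$ is holomorphic near $y$. For generic $\varphi'$ close to $\varphi$, consider the sum of the values of $F$ at the points of $W^{-1}(\varphi')$ close to $y$. This sum extends holomorphically to $\varphi'=\varphi$. Its value there is the Grothendieck residue of $FJ$ with respect to the components of $W-\varphi$, and we denote it by $\Res_y[F]$. It equals $F(y)$ if $J(y)\neq0$. It vanishes if $FJ$ belongs to the local ideal generated by the components of $W-\varphi$, and this ideal contains a power of the maximal ideal.

\section{Overlaps of product states}
\label{sec-ov}

We now construct a weight $\mu$ on the symmetric pairs whose sums over the fibres of $W$ obey the relations of Proposition~\ref{prop-rec}.

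\subsection{Three determinant identities}

We call $Q\in V_S^n$ \emph{regular} if its zeros $x_1,\ldots,x_n$ modulo $\Lambda$ are simple and satisfy $x_i-x_k-\eta\notin\Lambda$ for all $i,k$. The generic element of $V_S^n$ is regular, since $2\eta\notin\Lambda$. For a pair with regular $Q$ we can write
\begin{equation}\label{f-rho}
\begin{gathered}
f(u)=\frac{c\,u}{\eta}+\sum_{i=1}^n\rho_i\,\zeta(u-x_i)+\mathrm{const},\\
B(u)=c+\frac12\sum_{i=1}^n\rho_i\,K(u-x_i),\qquad K(u)=\zeta(u+\eta)-\zeta(u-\eta).
\end{gathered}
\end{equation}
The kernel $K$ is even and elliptic. We introduce the $n\times n$ matrix
\begin{equation}\label{M}
M_{ik}=\delta_{ik}\,B(x_i)-\tfrac12\,\rho_i\,K(x_i-x_k).
\end{equation}
Let $i\mapsto\bar\imath$ be the involution defined by $x_{\bar\imath}\equiv-x_i$. Since $\rho_{\bar\imath}=\rho_i$, it commutes with $M$. For any such matrix, we denote by $M_+$ and $M_-$ the restrictions to the symmetric vectors ($v_{\bar\imath}=v_i$) and to the antisymmetric vectors ($v_{\bar\imath}=-v_i$). Every column of $M$ has sum $c$. For $n\ge1$, $\det M_+/c$ is thus the determinant of $M$ on the symmetric vectors with zero sum, and it makes sense also when $c=0$.

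The weight is the meromorphic function
\begin{equation}\label{mu}
\mu(Q,P)=\gamma(Q)\ \prod_{a\notin S}B(\omega_a)\ \frac{\det M_+}{c\,\det M_-}.
\end{equation}
It depends only on $f$ and on the zeros of $Q$, and it is homogeneous of degree three in $f$. Hence $\mu\,Q(\ba)Q(\bb)$ is a function on $X^n$. If all the $\rho_i$ vanish, then $M=c\,\mathrm{Id}$ and $\mu=\gamma(Q)c^3$. So $\mu$ is finite and non-zero at generic points.

To control $\mu$ at all the other points, we rewrite it without using the roots. For $\chi_1,\ldots,\chi_{k+1}\in E_k$, consider the generalized Vandermonde determinant
\begin{equation}\label{Det}
\Det(\chi_1,\ldots,\chi_{k+1})=\frac{\det_{1\le i,j\le k+1}[\chi_j(z_i)]}{\widehat V(z_1,\ldots,z_{k+1})},
\qquad \widehat V=\prod_{i<j}\theta(z_j\pm z_i),
\end{equation}
with value $1$ for the empty list. The numerator belongs to $E_k$ in each $z_i$ and vanishes at $z_i=z_j$, so the ratio does not depend on the nodes $z_i$. For $e\in V_S^n\oplus V_{S^c}^n$ we set, with $c_1,c_2$ as in \eqref{P-form},
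\begin{equation}
\mathsf{A}e=W(Q,e),\qquad \mathsf{D}e=W(e,P)+W(Q,\,c_1e'+c_2ue).
\end{equation}
Let $Q,e_1,\ldots,e_r$ be a basis of $V_S^n$ and $o_1,\ldots,o_{r'}$ a basis of $V^n_{S^c}$, with $r'=n-r-1$. We define
\begin{align}
\Je&=\Det\big(\mathsf{D}e_1,\ldots,\mathsf{D}e_r,\ \mathsf{A}o_1,\ldots,\mathsf{A}o_{r'},\ W(Q,Q'),\ Q^+Q^-\big),\label{Je}\\
\Jo&=\Det\Big(\frac{\mathsf{A}e_1}{\Theta},\ldots,\frac{\mathsf{A}e_r}{\Theta},\ \frac{\mathsf{D}o_1}{\Theta},\ldots,\frac{\mathsf{D}o_{r'}}{\Theta}\Big).\label{Jo}
\end{align}
The arguments belong to $E_n$ and to $E_{n-2}$ respectively (see Appendix~\ref{app-id}). A chart of $X^n$ is obtained by moving $Q$ along $e_1,\ldots,e_r$ and by varying $P_0,c_1,c_2$. In this chart the Jacobian of $W$ is a non-zero constant times $\Je$.

With nodes at the inhomogeneities, \eqref{Je} and \eqref{Jo} are the counterparts of the determinants produced by separation of variables in \cite{KitMNT17}. As in that work, we can move the nodes to the shifted Bethe roots.

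\begin{identity}\label{id-1}
Let $n\ge1$, and let $p_S=-1$ if $1\in S$ and $p_S=1$ otherwise. Then
\begin{equation}\label{mu-J}
\mu=2n\,p_S\Big(\frac{\vartheta^2}{2}\Big)^{n}\,\Theta(\eta)^{|S|}\
\prod_{a=1}^4\Delta_a^\eta\Big(\frac{Q}{\theta_S}\Big)\ \prod_{a\notin S}B(\omega_a)\ \frac{\Jo}{\Je}.
\end{equation}
If $Q$ is regular, $\Je$ vanishes exactly when $\det M_-$ does.
\end{identity}

This is proved in Appendix~\ref{app-id}. Since $\theta_S(\omega_a+\eta)\neq0$, it follows that
\begin{equation}\label{numerator}
\mu\,\Je=\mathrm{const}\cdot\prod_{a\in S}Q(\omega_a+\eta)\ \prod_{a\notin S}\big[Q(\omega_a+\eta)B(\omega_a)\big]\ \Jo .
\end{equation}
By parity and quasi-periodicity, $Q(\omega_a+\eta)/Q(\omega_a-\eta)$ is constant on $V_S^n$. Each bracket in \eqref{numerator} is therefore a fixed linear combination of $P(\omega_a+\eta)$ and $P(\omega_a-\eta)$. Thus \emph{$\mu\Je$ is holomorphic everywhere}, and \eqref{mu-J} has a meaning wherever $\Je\ne0$.

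The next identity concerns the multiplication $g\,(Q,P)=(gQ,gP)$, for which
\begin{equation}\label{mult}
W(gy)=g^+g^-\,W(y),\qquad t_{gy}(u)=g(u\pm\eta)\,t_y(u).
\end{equation}

\begin{identity}\label{id-2}
Let $g=\theta_b$, or let $g=\ell_v$ with $v$ generic. For a generic symmetric pair $\tilde y$, we have $\Je(g\tilde y)\neq0$ and
\begin{equation}\label{mu-mult}
\mu(g\tilde y)=\gamma(g)\,\mu(\tilde y).
\end{equation}
\end{identity}

\begin{proof}
Objects attached to $\tilde y$ carry a tilde, and $y=g\tilde y=(Q,P)$. The two pairs have the same $f$.

The tangent vectors at $y$ are, modulo $(Q,-P)$, the pairs $(\delta Q,\delta P)$ of entire functions such that $\delta Q\in V_S^n$ and such that $(\delta P-f\delta Q)/Q$ is odd with an elliptic derivative. Suppose that $W(\delta Q,P)+W(Q,\delta P)=0$. At any zero $x$ of $g$ this gives
\[
\delta Q(x)\,P(x+\epsilon\eta)-\delta P(x)\,Q(x+\epsilon\eta)=0,\qquad\epsilon=\pm1 .
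\]
Up to a sign, the determinant of this system is $t_y(x)=g(x\pm\eta)\,t_{\tilde y}(x)$. It is non-zero for generic $\tilde y$, as the example $\tilde P=u\tilde Q$ shows. Hence $(\delta Q,\delta P)$ is $g$ times a tangent vector at $\tilde y$, which lies in the kernel of $dW$. Since $dW$ is injective at generic points, it is injective at $y$. This proves $\Je(y)\ne0$, and in particular $\mu$ is continuous at $y$.

Let $g=\ell_v$. Then $Q$ is regular, and $\rho_i=0$ at the two new roots. The corresponding rows of $M$ contain only the diagonal entry $B(v)$. Both $\det M_+$ and $\det M_-$ get multiplied by $B(v)$, which gives \eqref{mu-mult}.

Let $g=\theta_b$ with $b\notin\tilde S$. In the same way, $\det M_+$ gets multiplied by $B(\omega_b)$ and $\det M_-$ is unchanged. The factor $B(\omega_b)$ disappears from the product in \eqref{mu}, and \eqref{mu-mult} follows.

Let finally $g=\theta_b$ with $b\in\tilde S$, so that $Q$ has a double zero. Let $\rho$ be the residue of $f$ at $\omega_b$. For small $\delta\ne0$, consider the regular pair given by
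\begin{gather*}
Q_\delta=\ell_{\omega_b+\delta}\,\tilde Q/\theta_b,\\
f_\delta(u)=f(u)+\frac{\rho}{2}\big[\zeta(u-\omega_b-\delta)+\zeta(u-\omega_b+\delta)-2\zeta(u-\omega_b)\big].
\end{gather*}
As $\delta\to0$, it tends to $(sQ,sP)$ for some $s\neq0$, a pair with the same weight as $(Q,P)$. By \eqref{gamma}, $\gamma(Q_\delta)$ tends to $\gamma_b\,\gamma(\tilde Q)$. Let $\Sigma:\mathbb{C}^n\to\mathbb{C}^{n-1}$ add the coordinates of the two merging roots. The limit $M$ of the matrix \eqref{M} satisfies $\Sigma M=\tilde M\Sigma$. The kernel of $\Sigma$ is spanned by an antisymmetric eigenvector of $M$ with eigenvalue $B(\omega_b)$. Hence $\det M_+=\det\tilde M_+$ and $\det M_-=B(\omega_b)\det\tilde M_-$. This cancels the new factor $B(\omega_b)$ in \eqref{mu}.
\end{proof}

The last identity involves the Gaudin matrix
\begin{equation}\label{Gaudin}
G_{ik}=\delta_{ik}\Big[\Big(\log\frac{\varphi^+}{\varphi^-}\Big)'(x_i)-\sum_{l=1}^nK(x_i-x_l)\Big]+K(x_i-x_k).
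\end{equation}

\begin{identity}\label{id-3}
Let $W(Q,P)=\varphi=\ell_{\xi_1}\cdots\ell_{\xi_n}$, where $Q=\theta_S\,\ell_{\lambda_1}\cdots\ell_{\lambda_r}$ is regular and all the $\rho_i$ are non-zero. Then $M_{ik}=-\frac12\rho_iG_{ik}$. If $\det G_-\neq0$, we have, with $\varsigma_S=\prod_{a\in S}\varsigma_a$,
\begin{equation}\label{mu-G}
\mu=\frac{\varsigma_S\prod_{j=1}^n\Theta(\he\pm\xi_j)}{\big(2\vartheta\,\theta(\eta)\big)^{|S|}}\
\prod_{j=1}^r\frac{4}{\theta(2\lambda_j)^2\,\theta(2\lambda_j\pm\eta)}\ \frac{\det G_+}{c\,\det G_-}.
\end{equation}
\end{identity}

\begin{proof}
Near $u=x_i$ we have
\[
-\frac{\varphi^+(u)\,Q(u-\eta)}{\varphi^-(u)\,Q(u+\eta)}=\frac{f(u)-f(u+\eta)}{f(u)-f(u-\eta)}
=1-\frac{2B(x_i)}{\rho_i}(u-x_i)+\cdots .
\]
The bracket in \eqref{Gaudin} is thus equal to $-2B(x_i)/\rho_i$, which is the first claim. It implies that $\det M_+/\det M_-$ is $\det G_+/\det G_-$ multiplied by $\prod_{a\in S}(-\rho_{(a)}/2)$, where $\rho_{(a)}$ is the residue of $f$ at $\omega_a$.

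By continuity we may suppose that $Q(\omega_a+\eta)\neq0$ for all $a$. Write $\Delta_a=\Delta_a^{\eta/2}$ and $Q_a=Q/\theta_a$. For $a\notin S$ we have $B(\omega_a)=h(\nu_a)$, while for $a\in S$ the number $\rho_{(a)}$ is the residue of $h$ at $\omega_a-\he$. Using \eqref{half2}, we get respectively
\[
B(\omega_a)=\frac{\Delta_a(\varphi)}{\Delta_a(Q^+Q^-)},\qquad
-\frac{\rho_{(a)}}{2}=\frac{\varsigma_a}{2\vartheta\,\theta(\eta)}\,\frac{\Delta_a(\varphi)}{\Delta_a(Q_a^+Q_a^-)} .
\]
The four numerators $\Delta_a(\varphi)$ multiply to $\prod_j\Theta(\he\pm\xi_j)$. By \eqref{half1} and the relation $\ell_\lambda^+\ell_\lambda^-=\ell_{\lambda+\eta/2}\,\ell_{\lambda-\eta/2}$, the four factors $\Delta_a$ in the denominators multiply to
\[
\prod_{b\in S}\gamma_b\ \prod_{j=1}^r\big[-\Theta(\lambda_j)^2\,\Theta(\eta\pm\lambda_j)\big].
\]
The quotient of $\gamma(Q)$ by this expression is the product over $j\le r$ in \eqref{mu-G}.
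\end{proof}

\subsection{The scalar products as sums over symmetric solutions}

\begin{theorem}\label{th-sum}
Let $\eta$ satisfy \eqref{cond-eta}. For every $m\ge0$ and all values of $\ba$, $\bb$, $u_i$ and $\xi_j$,
\begin{equation}\label{sum}
\bra{\Psi_\bb}\,T(u_1)\cdots T(u_m)\,\ket{\Psi_\ba}
=\sum_{y\in W^{-1}(\varphi)}\Res_y\Big[\mu\;Q(\ba)\,Q(\bb)\prod_{i=1}^m t_y(u_i)\Big].
\end{equation}
\end{theorem}

\begin{proof}
Since $\mu\Je$ is holomorphic, the right hand side is a holomorphic function $Y_{m,n}(\varphi)$ on $E_n\setminus\{0\}$. For generic $\varphi$ it is simply the sum of the values of the bracket. We check that it has the properties of Proposition~\ref{prop-rec}.

The change $P\to sP$ multiplies $W$ and $t_y$ by $s$, and $\mu$ by $s^3$. So $Y_{m,n}$ is homogeneous of degree $m+3$ in $\varphi$, and therefore belongs to $E_{m+3}$ in each $\xi_j$. For $n=0$ and $\varphi=1$ we have $c=\mu=1$ and $t_y=2$. The rest of (a) is clear, and (d) is Baxter's equation \eqref{TQ} at $u=\alpha_1$.

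By \eqref{half1} and homogeneity, (b) and (c) both reduce to
\begin{equation}\label{Y-rec}
Y_{m,n}(g^+g^-\tilde\varphi)=\mathcal{F}_m[g]\;Y_{m,n-d}(\tilde\varphi),
\end{equation}
with $(g,d)=(\theta_b,1)$ or $(\ell_{u_1},2)$. We may take $u_1$ and $\tilde\varphi$ generic. Let $\varphi=g^+g^-\tilde\varphi$. By \eqref{mult} and Identity~\ref{id-2}, the points $g\tilde y$ with $W(\tilde y)=\tilde\varphi$ contribute exactly the right hand side of \eqref{Y-rec}. It remains to show that any other point $y=(Q,P)$ of the fibre contributes zero.

Let $x=\omega_b$ in the first case and $x=u_1$ in the second. If $Q$ and $P$ both vanished at $x$, parity and quasi-periodicity would make them vanish at all the zeros of $g$, and $y$ would be of the form $g\tilde y$. So one of $Q(x)$, $P(x)$ is non-zero. Since $\varphi^+(x)=\varphi^-(x)=0$, the two functions
\[
W^+(x)=Q(x)P(x+\eta)-Q(x+\eta)P(x)\qquad\text{and}\qquad W^-(x)
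\]
on $X^n$ belong to the local ideal $I$ generated at $y$ by the components of $W-\varphi$. It suffices to find a factor of $\mu\Je\prod_it_y(u_i)$ which lies in $I$.

If $g=\ell_{u_1}$, we use \eqref{TQ}, which holds identically on $X^n$ with $W$ in place of $\varphi$. Choosing $F\in\{Q,P\}$ with $F(u_1)\neq0$, we find $t_y(u_1)\in I$.

If $g=\theta_b$ and $b\in S$, then $Q(\omega_b)$ vanishes identically near $y$, and $P(\omega_b)\neq0$. The factor $Q(\omega_b+\eta)=-W^+(\omega_b)/P(\omega_b)$ of \eqref{numerator} lies in $I$.

If $g=\theta_b$ and $b\notin S$, then $Q$ has even order at $\omega_b$. As $f(\omega_b+u)+f(\omega_b-u)$ is constant, a pole of $f$ at $\omega_b$ has odd order. Thus $Q(\omega_b)=0$ would imply $P(\omega_b)=0$, and we must have $Q(\omega_b)\ne0$. The factor $Q(\omega_b+\eta)B(\omega_b)=W^+(\omega_b)/Q(\omega_b)$ of \eqref{numerator} lies in $I$.

This proves \eqref{Y-rec}, and the theorem follows from the uniqueness in Proposition~\ref{prop-rec}.
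\end{proof}

\subsection{The overlap of a product state with an eigenstate}

For an eigenvalue $t(u)$ of the family $T(u)$, let $\Pi_t$ be the projector on its common generalized eigenspace along the other ones. We call $t$ \emph{non-degenerate} if $\Pi_t$ has rank one. In that case $\Pi_t=\ket{t}\bra{t}/\langle t|t\rangle$, in terms of the right and left eigenvectors.

\begin{theorem}\label{th-overlap}
Let $\eta$ satisfy \eqref{cond-eta}, and let the $\xi_j$ be arbitrary, for instance all zero. Every function $t_y$ with $W(y)=\varphi$ is an eigenvalue of $T(u)$, and every eigenvalue $t$ satisfies
\begin{equation}\label{proj}
\bra{\Psi_\bb}\,\Pi_t\,\ket{\Psi_\ba}=\sum_{y\,:\ W(y)=\varphi,\ t_y=t}\Res_y\big[\mu\,Q(\ba)\,Q(\bb)\big].
\end{equation}
If $t$ is non-degenerate, the sum is either empty or reduced to one point $y=(Q,P)$. In the latter case $\Je(y)\neq0$ and
\begin{equation}\label{overlap}
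\frac{\langle\Psi_\bb|t\rangle\,\langle t|\Psi_\ba\rangle}{\langle t|t\rangle}
=\mu(Q,P)\,\prod_{k=1}^3Q(\alpha_k)\,Q(\beta_k),
\end{equation}
where $\mu$ is given by \eqref{mu-J}, whether $Q$ is regular or not.
\end{theorem}

\begin{proof}
The eigenvalues and the functions $t_y$, $y\in W^{-1}(\varphi)$, form a finite set. Its elements are separated by their values at finitely many points $u_i$. Fix an element $t$ of this set. Choose a polynomial in these values which is equal to $1$ at $t$ and to $0$ at the other elements, in both cases up to a sufficiently high order. Applied to the $T(u_i)$ it gives $\Pi_t$, or $0$ if $t$ is not an eigenvalue. Theorem~\ref{th-sum} then yields \eqref{proj}, with the convention $\Pi_t=0$ in the second case.

Let the inhomogeneities be generic. Then the points of the fibre have $\Je\ne0$, $\mu\ne0$ and pairwise distinct $t_y$, since these generic conditions are invariant under rescaling of $\varphi$. By \eqref{proj}, each $t_y$ is an eigenvalue. For arbitrary inhomogeneities, each point of the fibre is a limit of such points, because a finite map between manifolds of equal dimension is open. So $t_y$ is always an eigenvalue.

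Let now $t$ be non-degenerate. After a small generic perturbation of the $\xi_j$, exactly one eigenvalue is close to $t$. By the previous paragraph, the local degrees of $W$ at the points with $t_y=t$ add up to at most one. Hence there is at most one such point, and $W$ is locally invertible there. This gives \eqref{overlap}.
\end{proof}

We finally express the result for the homogeneous chain in terms of the Bethe roots alone. We use the normalization
\begin{equation}
\ket{\Phi_\ba}=\Big(\sum_{a=1}^4\frac{\theta_a(\alpha_1)\theta_a(\alpha_2)\theta_a(\alpha_3)}{\theta_a(\eta/2)}\,\ket{a}\Big)^{\otimes n},
\end{equation}
and denote by $\bra{\Phi_\bb}$ the transpose of $\ket{\Phi_\bb}$. By Remark~\ref{rem-all}, these are arbitrary two-site product states, up to a scalar.

\begin{theorem}\label{th-Gaudin}
Consider the homogeneous chain with $\eta\notin\Lambda$. Let
\[
Q(u)=\theta_S(u)\prod_{j=1}^r\theta(u+\lambda_j)\,\theta(u-\lambda_j),\qquad |S|+2r=n,
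\]
be regular, and suppose that its zeros $x_1,\ldots,x_n$ satisfy the Bethe equations, that is, that
\[
t(u)=\frac{\theta(u+\he)^N\,Q(u-\eta)+\theta(u-\he)^N\,Q(u+\eta)}{Q(u)}
\]
is entire. Let $G$ be the matrix \eqref{Gaudin} with $\varphi=\theta^N$, and let
\begin{equation}\label{c}
c=-\sum_{i=1}^n\frac{\theta(x_i-\he)^N}{Q'(x_i)\,Q(x_i-\eta)}\,\big[\zeta(\he+x_i)+\zeta(\he-x_i)\big].
\end{equation}
If \eqref{cond-eta} fails, assume in addition that $\det G_-\neq0$. Then $t$ is an eigenvalue of $T(u)$. If it is non-degenerate, then $\det G_-\ne0$ and
\begin{multline}\label{main}
\frac{\langle\Phi_\bb|t\rangle\,\langle t|\Phi_\ba\rangle}{\langle t|t\rangle}
=\frac{\varsigma_S\,\prod_{k=1}^3Q(\alpha_k)\,Q(\beta_k)}{\big(2\,\theta'(0)\,\theta(\eta)\big)^{|S|}}\\
\times\prod_{j=1}^r\frac{4}{\theta(2\lambda_j)^2\,\theta(2\lambda_j+\eta)\,\theta(2\lambda_j-\eta)}\
\frac{\det G_+}{c\,\det G_-}.
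\end{multline}
When $c=0$, the quotient $\det G_+/c$ is understood through $\det M_+/c$, as explained after \eqref{M}.
\end{theorem}

\begin{proof}
Regularity excludes the roots $\he$ and $-\he$, which would occur together. The even elliptic function $h=\theta^N/(Q^+Q^-)$ thus vanishes at $0$, and has at $x_i-\he$ a simple pole with the non-zero residue
\[
\rho_i=\frac{\theta(x_i-\he)^N}{Q'(x_i)\,Q(x_i-\eta)} .
\]
By the Bethe equations its residue at $x_i+\he$ is $-\rho_i$, and by parity $\rho_{\bar\imath}=\rho_i$. Hence $h=f^+-f^-$ for an odd function $f$ of the form \eqref{f-rho}, and the condition $h(0)=0$ gives \eqref{c}. So $y=(Q,fQ)$ is a symmetric pair with $W(y)=\theta^N$ and $t_y=t$. Under \eqref{cond-eta}, the statement follows from Theorem~\ref{th-overlap} and Identities~\ref{id-1} and~\ref{id-3}, since $\ket{\Psi_\ba}=\Theta(\he)^n\ket{\Phi_\ba}$.

Suppose that \eqref{cond-eta} fails. The manifold $X^n$ does not depend on $\eta$, and formula \eqref{Je-M} below only uses the regularity of $Q$. So $\det G_-\neq0$ implies $\Je(y)\neq0$, and $y$ deforms holomorphically into solutions of $W=\theta^N$ for all nearby $\eta$. For the values which satisfy \eqref{cond-eta}, the deformed function $t_y$ is an eigenvalue, so that $t$ is one too. If $t$ is non-degenerate, so are these nearby eigenvalues, and both sides of \eqref{main} are continuous in $\eta$.
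\end{proof}

\begin{rem}
If the $T(u)$ are normal operators, $\Pi_t$ is an orthogonal projector. Choose $\bb$ so that $\bra{\Phi_\bb}$ is proportional to the adjoint of $\ket{\Phi_\ba}$, and divide \eqref{main} by $\langle\Phi_\bb|\Phi_\ba\rangle=\big[\sum_a\theta_a(\ba)\theta_a(\bb)/\theta_a(\he)^2\big]^n$. The result is the probability of finding the product state in the eigenstate $\ket{t}$.
\end{rem}

\begin{rem}
For the unit N\'eel state and $S=\emptyset$, formula \eqref{main} gives the weight
\begin{equation}\label{Neel}
\prod_{j=1}^{r}\left[\Big(\frac{\theta_3(\lambda_j)\,\theta_4(\lambda_j)}{\theta_3(0)\,\theta_4(0)}\Big)^4
\frac{\theta(\lambda_j\pm\he)^2}{\theta(2\lambda_j)^2\,\theta(2\lambda_j\pm\eta)}\right]\frac{\det G_+}{c\,\det G_-}.
\end{equation}
In the trigonometric limit with finite roots, $c$ becomes $h(i\infty)=1$, and the bracket becomes $\tan(\lambda_j+\he)\tan(\lambda_j-\he)/(4\sin^22\lambda_j)$. This is the formula of \cite{BroDWC14}, up to the factor $2$ due to the symmetrization of the N\'eel state used there. The sum \eqref{c} is thus not visible in that formula.
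\end{rem}

\appendix

\section{The double-row transfer matrix}
\label{app-open}

We complete here the proof of Proposition~\ref{prop-rec}. Let $\mathbb{L}^{(i)}$ denote the two-site Lax operator in the $i$-th of the $m$ auxiliary spaces of \eqref{Z}. Then
\begin{equation}
\begin{gathered}
Z_{m,n}=\tr\big[\mathcal{T}(\xi_n)\cdots\mathcal{T}(\xi_1)\big],\\
\mathcal{T}(\xi)=\bra{\psi_\bb(\xi)}\,\mathbb{L}^{(1)}(u_1;\xi)\cdots\mathbb{L}^{(m)}(u_m;\xi)\,\ket{\psi_\ba(\xi)} .
\end{gathered}
\end{equation}
The Yang-Baxter equation gives $\check R(2\xi)\,\mathbb{L}(u;\xi)=\mathbb{L}(u;-\xi)\,\check R(2\xi)$, and \eqref{R-eigen} gives
\begin{align*}
\check R(2\xi)\ket{\psi_\ba(\xi)}&=\theta(\eta-2\xi)\ket{\psi_\ba(-\xi)},\\
\bra{\psi_\bb(-\xi)}\check R(2\xi)&=\theta(\eta-2\xi)\bra{\psi_\bb(\xi)} .
\end{align*}
Hence $\mathcal{T}(\xi)$ is even. Under $\xi\to\xi+2\omega_b$, up to scalar multipliers, the Lax operators are conjugated by $\sigma^b\otimes\sigma^b$ and the two states are multiplied by the same matrix. The total multiplier is that of $\theta(\he\pm\xi)^3\prod_i\theta(u_i\pm\xi)$. The entries of $\mathcal{T}$ therefore belong to $E_{m+3}$.

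We now apply the bar in all the auxiliary spaces and use \eqref{fold} $m$ times. Labelling these spaces by $1,\ldots,m$ and the first site of the pair by $0$, we obtain, with $z=\xi-\he$,
\begin{multline}\label{double-row}
\overline{\mathcal{T}}(\xi)=\frac{(-1)^m}{2}\,\tr_0\Big[\mathcal{K}^t_\bb(z+\eta)_0\,R_{01}(z-u_1)\cdots R_{0m}(z-u_m)\\
\times\mathcal{K}_\ba(-z)_0\,R_{0m}(z+u_m)\cdots R_{01}(z+u_1)\Big].
\end{multline}
For arbitrary constants $k_a$, the matrix $\sum_ak_a\hat\theta_a(z)\sigma^a$ solves the reflection equation, and $\sum_ak_a\hat\theta_a(-z-\eta)\sigma^a$ solves the dual one \cite{InaK94,HouSFY95}. The two boundary matrices in \eqref{double-row} are of these forms. By Sklyanin's theorem \cite{Skl88}, the operators \eqref{double-row} commute for different values of $\xi$. So $Z_{m,n}$ is symmetric in the $\xi_j$.

Property (c) is the inversion relation of \cite{CaoYSW13,FalN14}. We rederive it in order to fix its normalization. Let
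\[
U(z)=R_{12}(z-u_2)\cdots R_{1m}(z-u_m)\,\mathcal{K}_\ba(-z)_1\,R_{1m}(z+u_m)\cdots R_{12}(z+u_2).
\]
By \eqref{R-trace}, we have $\tr_0[\mathcal{K}^t_\bb(z+\eta)_0\check R_{01}(2z)]=\theta(2z+2\eta)\,\mathcal{K}_\bb^t(z)_1$. At $z=u_1$ and at $z=-u_1$, one of the matrices $R_{01}$ in \eqref{double-row} equals $\theta(\eta)\mathcal{P}$, so that
\begin{align*}
\overline{\mathcal{T}}(\he+u_1)&=\tfrac{(-1)^m}{2}\,\theta(\eta)\,\theta(2\eta+2u_1)\ U(u_1)\,\mathcal{K}^t_\bb(u_1)_1,\\
\overline{\mathcal{T}}(\he-u_1)&=\tfrac{(-1)^m}{2}\,\theta(\eta)\,\theta(2\eta-2u_1)\ \mathcal{K}^t_\bb(-u_1)_1\,U(-u_1).
\end{align*}
Set $g=\ell_{u_1}$. By \eqref{R-prop} and \eqref{detK}, $U(-u_1)U(u_1)=\vartheta^2g(\ba)\prod_{i\ge2}g(u_i\pm\eta)$. Using \eqref{detK} once more, together with the parity of $\mathcal{T}$, we get
\begin{equation}
\mathcal{T}(u_1+\he)\,\mathcal{T}(u_1-\he)=\frac{\vartheta^4}{4}\,\theta(\eta)^2\,\theta(2\eta\pm2u_1)\,g(\ba)\,g(\bb)\prod_{i=2}^mg(u_i\pm\eta).
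\end{equation}
Since $g(u_1\pm\eta)=\theta(\eta)^2\,\theta(\eta\pm2u_1)$, the right hand side is $\mathcal{F}_m[g]$. This proves (c).

\section{Proof of Identity~\ref{id-1}}
\label{app-id}

Let $e$ belong to $V_S^n$ or to $V_{S^c}^n$, so that $\hat e=e/Q$ is an even or an odd elliptic function. The function $F=c_1\hat e'-\hat e\,P_0/Q$ is elliptic, of the opposite parity. A direct expansion gives
\begin{equation}\label{AD}
\frac{\mathsf{A}e}{Q^+Q^-}=\hat e^+-\hat e^-,\qquad
\frac{\mathsf{D}e}{Q^+Q^-}=h\,(\hat e^++\hat e^-)+F^+-F^- .
\end{equation}
So $\mathsf{A}e$ and $\mathsf{D}e$ are entire functions with the quasi-periodicity of $\theta^{2n}$. The function $\mathsf{D}e$ has the parity of $\hat e$, and $\mathsf{A}e$ has the opposite one. The odd functions with this quasi-periodicity form the space $\Theta E_{n-2}$. This justifies the definitions \eqref{Je} and \eqref{Jo}.

Let now $Q$ be regular, and set $z_l=x_l-\he$. The $2n$ points $z_l$, $-z_l$ are distinct modulo $\Lambda$, and
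\begin{equation}
Q^+Q^-=C\prod_{l=1}^n\ell_{z_l},\qquad
d_l=(Q^+Q^-)'(z_l)=2C\,\Theta(z_l)\prod_{k\neq l}\theta(z_l\pm z_k)\neq0,
\end{equation}
for some constant $C$. Let $\mathbf{v}(e)\in\mathbb{C}^n$ be the vector of the residues of $\hat e$ at the $x_l$, and let $\mathbf{1}=(1,\ldots,1)$. The kernel of $\mathbf{v}$ is $\mathbb{C}Q$. By counting dimensions, the $\mathbf{v}(e_j)$ form a basis of the antisymmetric vectors, and the $\mathbf{v}(o_k)$ form a basis of the symmetric vectors with zero sum. Hence
\[
D=\det\big(\mathbf{v}(e_1),\ldots,\mathbf{v}(e_r),\mathbf{v}(o_1),\ldots,\mathbf{v}(o_{r'}),\mathbf{1}\big)\neq0 .
\]

For an entire function $\chi$, let $\mathbf{r}(\chi)=(\chi(z_l)/d_l)_l$ be the vector of the residues of $\chi/(Q^+Q^-)$ at the $z_l$. Then
\begin{equation}\label{rA}
\mathbf{r}(\mathsf{A}e)=\mathbf{v}(e),\qquad \mathbf{r}\big(W(Q,Q')\big)=\mathbf{1}.
\end{equation}
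By \eqref{AD}, the residues of $\mathsf{D}e/(Q^+Q^-)$ at $x_l+\he$ and $x_l-\he$ add up to the residue at $u=x_l$ of
\[
2B(u)\,\hat e(u)-f(u)\big[\hat e(u+\eta)-\hat e(u-\eta)\big],
\]
all the other terms being regular there. As $\hat e(u)=\mathrm{const}+\sum_k\mathbf{v}(e)_k\,\zeta(u-x_k)$, this residue is $2(M\mathbf{v}(e))_l$. Moreover $x_l+\he\equiv-z_{\bar l}$, and the residues at opposite points are opposite for an even function and equal for an odd one. Therefore
\begin{equation}\label{rD}
\begin{aligned}
\mathbf{r}(\mathsf{D}e_j)&=M\mathbf{v}(e_j)+(\text{a symmetric vector}),\\
\mathbf{r}(\mathsf{D}o_k)&=M\mathbf{v}(o_k)+(\text{an antisymmetric vector}).
\end{aligned}
\end{equation}

We evaluate $\Je$ with the nodes $z_1,\ldots,z_n$ and one more generic node. The last column has only one non-zero entry, and \eqref{rA}, \eqref{rD} give
\begin{equation}\label{Je-M}
\Je=\frac{C\,d_1\cdots d_n}{\widehat V(z_1,\ldots,z_n)}\ D\,\det M_- .
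\end{equation}
This proves the last statement of Identity~\ref{id-1}.

We evaluate $\Jo$ with the nodes $z_1,\ldots,z_{n-1}$. The $n-1$ vectors $\mathbf{r}(\mathsf{A}e_j)$, $\mathbf{r}(\mathsf{D}o_k)$ have zero sum. Completed by $\mathbf{1}$, they have determinant $D\det M_+/c$. Adding all the rows to the last one shows that this determinant is $n$ times their minor on the first $n-1$ rows. Hence
\begin{equation}
\Jo=\frac{1}{\widehat V(z_1,\ldots,z_{n-1})}\ \prod_{l=1}^{n-1}\frac{d_l}{\Theta(z_l)}\ \frac{D\,\det M_+}{n\,c}.
\end{equation}
Since $\widehat V(z_1,\ldots,z_n)=\widehat V(z_1,\ldots,z_{n-1})\,d_n/(2C\,\Theta(z_n))$, we arrive at
\begin{equation}\label{ratio}
\frac{\det M_+}{c\,\det M_-}=2n\,C^2\prod_{l=1}^n\Theta(z_l)\ \frac{\Jo}{\Je}.
\end{equation}

Finally, write $Q=\kappa\,\theta_S\,\ell_{\lambda_1}\cdots\ell_{\lambda_r}$, and choose for its roots the representatives $\lambda_j$, $-\lambda_j$ and $-\omega_b$, $b\in S$. By \eqref{half1},
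\[
C^2\prod_{l=1}^n\Theta(z_l)=\kappa^4\prod_{b\in S}\big[(-1)^b\,\Theta(\he)\big]\prod_{j=1}^r\Theta(\he\pm\lambda_j).
\]
We have $\gamma_b\,\Theta(\he)=\varsigma_b\frac{\vartheta^2}{2}\Theta(\eta)$ and $\Gamma(\lambda)\,\Theta(\he\pm\lambda)=\frac{\vartheta^4}{4}\Theta(\eta\pm\lambda)$. The sign $(-1)^b\varsigma_b$ is $-1$ for $b=1$ and $+1$ otherwise. Thus
\[
\gamma(Q)\,C^2\prod_{l=1}^n\Theta(z_l)=p_S\Big(\frac{\vartheta^2}{2}\Big)^n\,\Theta(\eta)^{|S|}\prod_{a=1}^4\Delta_a^\eta\Big(\frac{Q}{\theta_S}\Big).
\]
Inserting this and \eqref{ratio} into \eqref{mu} gives \eqref{mu-J}. \qed

\begin{thebibliography}{99}

\bibitem{CauE13} J.-S.~Caux and F.~H.~L.~Essler, \emph{Time evolution of local observables after quenching to an integrable model}, Phys. Rev. Lett. \textbf{110} (2013) 257203.

\bibitem{KozP12} K.~K.~Kozlowski and B.~Pozsgay, \emph{Surface free energy of the open XXZ spin-1/2 chain}, J. Stat. Mech. (2012) P05021.

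\bibitem{BajJJNZ20} Z.~Bajnok, J.~L.~Jacobsen, Y.~Jiang, R.~I.~Nepomechie and Y.~Zhang, \emph{Cylinder partition function of the 6-vertex model from algebraic geometry}, arXiv:2002.09019.

\bibitem{LeeKZ15} M.~de Leeuw, C.~Kristjansen and K.~Zarembo, \emph{One-point functions in defect CFT and integrability}, JHEP \textbf{08} (2015) 098.

\bibitem{Tsu98} O.~Tsuchiya, \emph{Determinant formula for the six-vertex model with reflecting end}, J. Math. Phys. \textbf{39} (1998) 5946.

\bibitem{Poz14} B.~Pozsgay, \emph{Overlaps between eigenstates of the XXZ spin-1/2 chain and a class of simple product states}, arXiv:1309.4593.

\bibitem{BroDWC14} M.~Brockmann, J.~De Nardis, B.~Wouters and J.-S.~Caux, \emph{A Gaudin-like determinant for overlaps of N\'eel and XXZ Bethe states}, J. Phys. A \textbf{47} (2014) 145003.

\bibitem{PirPV17} L.~Piroli, B.~Pozsgay and E.~Vernier, \emph{What is an integrable quench?}, Nucl. Phys. B \textbf{925} (2017) 362.

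\bibitem{Poz18} B.~Pozsgay, \emph{Overlaps with arbitrary two-site states in the XXZ spin chain}, arXiv:1801.03838.

\bibitem{JiaP20} Y.~Jiang and B.~Pozsgay, \emph{On exact overlaps in integrable spin chains}, arXiv:2002.12065.

\bibitem{GomP21} T.~Gombor and B.~Pozsgay, \emph{On factorized overlaps: Algebraic Bethe Ansatz, twists, and Separation of Variables}, arXiv:2101.10354.

\bibitem{Gom24} T.~Gombor, \emph{Exact overlaps for ``all'' integrable matrix product states of rational spin chains}, arXiv:2410.23282.

\bibitem{Bax72} R.~J.~Baxter, \emph{Partition function of the eight-vertex lattice model}, Ann. Phys. \textbf{70} (1972) 193.

\bibitem{TakF79} L.~A.~Takhtajan and L.~D.~Faddeev, \emph{The quantum method of the inverse problem and the Heisenberg XYZ model}, Russ. Math. Surv. \textbf{34}:5 (1979) 11.

\bibitem{QiaZ26} X.~Qian and X.~Zhang, \emph{Generalized integrable boundary states in XXZ and XYZ spin chains}, arXiv:2601.16605.

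\bibitem{KitMNT17} N.~Kitanine, J.~M.~Maillet, G.~Niccoli and V.~Terras, \emph{The open XXX spin chain in the SoV framework: scalar product of separate states}, J. Phys. A \textbf{50} (2017) 224001.

\bibitem{EkhGR23} S.~Ekhammar, N.~Gromov and P.~Ryan, \emph{Boundary overlaps from functional separation of variables}, arXiv:2312.11612.

\bibitem{Kor82} V.~E.~Korepin, \emph{Calculation of norms of Bethe wave functions}, Commun. Math. Phys. \textbf{86} (1982) 391.

\bibitem{CaoYSW13} J.~Cao, W.-L.~Yang, K.~Shi and Y.~Wang, \emph{Off-diagonal Bethe ansatz solutions of the anisotropic spin-1/2 chains with arbitrary boundary fields}, Nucl. Phys. B \textbf{877} (2013) 152.

\bibitem{FalN14} S.~Faldella and G.~Niccoli, \emph{SOV approach for integrable quantum models associated with general representations on spin-1/2 chains of the 8-vertex reflection algebra}, J. Phys. A \textbf{47} (2014) 115202.

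\bibitem{ProS99} G.~P.~Pronko and Yu.~G.~Stroganov, \emph{Bethe equations ``on the wrong side of the equator''}, J. Phys. A \textbf{32} (1999) 2333.

\bibitem{MukTV09} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum}, Commun. Math. Phys. \textbf{288} (2009) 1.

\bibitem{JiaLMT26} Y.~Jiang, Y.-C.~Liu, Y.~Miao and Z.-X.~Tan, \emph{Complete spectrum of the XYZ spin chain from a $Q$-system}, arXiv:2612.10846.

\bibitem{KriMZ21} C.~Kristjansen, D.~M\"uller and K.~Zarembo, \emph{Duality relations for overlaps of integrable boundary states in AdS/dCFT}, arXiv:2106.08116.

\bibitem{WhiW27} E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927, Chapter XXI.

\bibitem{InaK94} T.~Inami and H.~Konno, \emph{Integrable XYZ spin chain with boundaries}, J. Phys. A \textbf{27} (1994) L913.

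\bibitem{HouSFY95} B.-Y.~Hou, K.-J.~Shi, H.~Fan and Z.-X.~Yang, \emph{Solution of reflection equation}, Commun. Theor. Phys. \textbf{23} (1995) 163.

\bibitem{GriH78} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{Skl88} E.~K.~Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988) 2375.

\end{thebibliography}

\end{document}
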